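# A geometric theory for counting hypergraph matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keevash and Mycroft showed that the existence of a perfect matching in a dense hypergraph is governed by the cone and the lattice generated by its edges. We show that the same two objects govern the number of perfect matchings. We give a fully polynomial randomized approximation scheme (FPRAS) for this number in dense $k$-uniform hypergraphs, answering a question of Karpiński, Ruciński and Szymańska. It works at every minimum degree density above the threshold for NP-hardness. We also prove an asymptotic formula for the number of perfect matchings in Dirac hypergraphs. This improves the best known multiplicative error from $\exp(O(n^{1-c}))$ to $1+O(n^{-1/4})$.

## 1. Introduction

Let $H=(V,E)$ be a $k$-uniform hypergraph ($k$-graph) on $n$ vertices. Its minimum $d$-degree $\delta_d(H)$ is the least number of edges containing a $d$-set. Write $\chi_S$ for the indicator vector of $S$. A *fractional perfect matching* is a function $x:E\to[0,\infty)$ with $\sum_e x_e\chi_e=\mathbf 1$.

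The key idea of Keevash and Mycroft [KM] is that the obstructions to a perfect matching are geometric. *Space barriers* come from the cone generated by the vectors $\chi_e$, and *divisibility barriers* come from the lattice they generate. Their paper does not consider counting.

Put
$$\sigma_{k,d}=1-(1-1/k)^{k-d}.$$
The asymptotic threshold for $\delta_d(H)/\binom{n-d}{k-d}$ to force a fractional perfect matching is $\sigma_{k,d}$. For a perfect matching, when $k\mid n$, it is $\max\{1/2,\sigma_{k,d}\}$. Both statements follow from a reduction of Alon et al. [A+] and the recent proofs of Feige's conjecture by Fu, Han, Wang, Yan, Zhang and Zhou and by Nie and Wei; see [MS, Theorem 1 and §1].

### Previous results

**Algorithms.** Jerrum and Sinclair [JS] gave an FPRAS for counting perfect matchings in graphs of minimum degree at least $n/2$. One is now known for all graphs [JSV, O], and Yi [Y] gave a deterministic scheme for dense graphs.

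In 2012 Karpiński, Ruciński and Szymańska [KRS, §4] asked for an FPRAS for dense $k$-graphs. For $k\ge3$, the decision problem is NP-complete below density $\sigma_{k,d}$, by Szymańska [S]. It is polynomial above the fractional threshold, by work of Keevash, Knox and Mycroft [KKM], Han [H], and Gan and Han [GH].

To my knowledge, no FPRAS was known for any $k\ge3$ and any fixed minimum degree density below $1$. The closest results concern complete, or complete $k$-partite, hypergraphs with positive weights. Barvinok and Samorodnitsky [BS] approximate the weighted count within a factor $n^{O(1)}$ when the weights have bounded ratios. Barvinok [B] gives a quasi-polynomial scheme in the partite case when the weights are sufficiently close to $1$.

**Enumeration.** Give each edge a weight $w_e>0$, with $w_e=1$ in the unweighted case. Let $w(M)=\prod_{e\in M}w_e$, and let $Z(H)$ be the sum of $w(M)$ over all perfect matchings. Define
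$$h(H)=\max_x\sum_e x_e\log(w_e/x_e),$$
where $x$ ranges over fractional perfect matchings. Extending work of Cuckler and Kahn [CK] on graphs, Kwan, Safavi and Wang [KSW] proved that unweighted $k$-graphs above the perfect matching threshold satisfy
$$Z(H)=\exp\big(h(H)-(1-1/k)n+O(n^{1-c})\big).$$
They asked how far the error term can be improved.

### New results

Let $x$ be the unique maximizer in the definition of $h(H)$, and put
$$\Sigma=\sum_e x_e\chi_e\chi_e^{\mathsf T},\qquad F(H)=\frac{\exp\big(h(H)-(1-1/k)n\big)}{\sqrt{\det\Sigma}}.$$

**Theorem 1.** Fix $k\ge3$, $1\le d<k$ and $\delta>\sigma_{k,d}$. There is an FPRAS for the number of perfect matchings in $k$-graphs with $\delta_d(H)\ge\delta\binom{n-d}{k-d}$.

By [S], there is no FPRAS for any $\delta<\sigma_{k,d}$ unless NP = RP. For codegrees ($d=k-1$) the threshold is $n/k$.

**Theorem 2.** Fix $k\ge3$, $1\le d<k$ and $\delta>\max\{1/2,\sigma_{k,d}\}$. If $k\mid n$ and $\delta_d(H)\ge\delta\binom{n-d}{k-d}$, then the number of perfect matchings of $H$ is
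$$\big(1+O(n^{-1/4})\big)\,\frac{k}{\sqrt{\det\Sigma}}\,\exp\big(h(H)-(1-1/k)n\big).$$

Both theorems follow from a result with geometric hypotheses. Let $L(H)\subseteq\mathbb Z^V$ be the lattice generated by the $\chi_e$, and let $\operatorname{ind}(H)=[\mathbb Z^V:L(H)]$. A *$\gamma$-perturbation* of $H$ is obtained by deleting at most $\gamma n$ vertices and then a set of edges of maximum vertex degree at most $\gamma n^{k-1}$.

- $H$ is *$\gamma$-robust* if every $\gamma$-perturbation has a fractional perfect matching. This says that $H$ is far from a space barrier.
- $H$ is *$\gamma$-stable* if, in addition, every $\gamma$-perturbation $H'$ has $\operatorname{ind}(H')=\operatorname{ind}(H)$.

**Theorem 3.** Fix $k\ge2$ and $0<\gamma<1$. Let $H$ be a $\gamma$-robust $k$-graph with weights in $[\gamma,1/\gamma]$, and let $n$ be large.

(a) Either $Z(H)=0$ or $n^{-C}F(H)\le Z(H)\le C\,F(H)$, where $C=C(k,\gamma)$.

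(b) For rational weights, there is an FPRAS for $Z(H)$. If $Z(H)>0$, one can also sample from the law $w(M)/Z(H)$ within total variation distance $\varepsilon$, in time polynomial in the input size and $1/\varepsilon$.

(c) If $H$ is $\gamma$-stable and $\mathbf 1\in L(H)$, then
$$Z(H)=\big(1+O(n^{-1/4})\big)\operatorname{ind}(H)\,F(H).$$

If $\mathbf 1\notin L(H)$, then of course $Z(H)=0$.

Theorem 3 also counts factors. Let $P$ be an $r$-graph on $k\ge r$ vertices, and let $1\le d<r$. For an $r$-graph $G$, let $H_P(G)$ be the $k$-graph of vertex sets of copies of $P$, each weighted by the number of copies on it. Then $Z(H_P(G))$ is the number of $P$-factors of $G$.

Call $\delta_0$ *sufficient* if, for every $\eta>0$, the hypergraph $H_P(G)$ has a perfect matching whenever $n$ is a large multiple of $k$ and $\delta_d(G)\ge(\delta_0+\eta)\binom{n-d}{r-d}$. Define *fractionally sufficient* in the same way, using fractional perfect matchings.

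**Corollary 4.** Fix $\delta>\delta_0$, and consider $r$-graphs $G$ with $k\mid n$ and $\delta_d(G)\ge\delta\binom{n-d}{r-d}$. If $\delta_0$ is fractionally sufficient, there is an FPRAS for the number of $P$-factors of $G$. If $\delta_0$ is sufficient, this number is $(k+O(n^{-1/4}))F(H_P(G))$.

Theorems 1 and 2 are the case where $P$ is a single edge. Other cases are $K_k$-factors in graphs, with $\delta_0=1-1/k$ by the Hajnal–Szemerédi theorem, and tetrahedron factors in $3$-graphs, with $d=2$ and $\delta_0=3/4$ by [KM].

The claims of novelty concern $k\ge3$. The boundary case $\delta=\sigma_{k,d}$ and $k$-partite $k$-graphs are not treated.

### Method and credit

Convex geometry shows that $x$ is evenly spread and that $\Sigma$ is well conditioned (§2). The main new observation is that $F$ satisfies the same recursion as $Z$, up to a summable error (§3). The ratio $Z/F$ is therefore determined by small random subsets (§4). There the lattice decides whether a matching can be completed (§5).

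Rescaling after each deleted edge is an idea from [BS], and entropy-guided random processes appear in [CK, KSW]. Determinantal approximations of this general shape go back to Barvinok and Hartigan [BH] and, for permanents, McCullagh [M]. Section 5 adapts the robust edge lattices and transferrals of [KM]. It also uses the coset groups of [KKM], the absorbing method [RRS] in the form developed in [LM, H], and dependent random choice [FS]. The sampling argument in §8 is in the style of [FK, L].

**Conventions.** We write $a(S)=\sum_{v\in S}a_v$ and $b^S=\prod_{v\in S}b_v$. Implicit constants, and the positive constants $c,C$, depend only on $k$ and the fixed parameters of the statement at hand. Vertex sets are assumed large in terms of these parameters. For $U\subseteq V$, the symbols $Z(U),F(U),x^U,\Sigma^U$ refer to $H[U]$, and
$$R(U)=Z(U)/F(U).$$

## 2. Convex geometry

For edge weights $y$, let $\deg_y(v)=\sum_{e\ni v}y_e$. Let $A(y)$ be the symmetric matrix with zero diagonal and off-diagonal entries $\sum_{e\ni u,v}y_e$. Thus $\Sigma=I+A(x)$.

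Suppose that $x_e=w_e\mathrm e^{t(e)}$ is a fractional perfect matching for some $t\in\mathbb R^V$. Every fractional perfect matching $x'$ then satisfies
$$\sum_e x'_e\log(w_e/x'_e)=-t(V)+\sum_e x'_e\log(x_e/x'_e)\le -t(V).\tag{1}$$
So $x$ is the maximizer and $h=-t(V)$. Note also that any *rescaling* $w_e\mapsto w_e\mathrm e^{t(e)}$ multiplies both $Z(U)$ and $F(U)$ by $\mathrm e^{t(U)}$.

**Definition.** An $m$-set $U$ is *$K$-tame* if the weights of $H[U]$ lie in $[1/K,K]$ and there are $\lambda_v\in[1/K,K]$ such that
$$x^U_e=m^{1-k}w_e\lambda^e$$
is a fractional perfect matching of $H[U]$ with $\Sigma^U\succeq I/K$.

In this case $A=A(x^U)$ has entries $O(1/m)$, so $\operatorname{tr}A^2=O(1)$. Also $\operatorname{tr}A=0$, and the eigenvalues of $A$ lie in $[-1+1/K,k-1]$. Hence
$$\det\Sigma^U=\Theta(1),\qquad F(U)=\Theta\big((m/\mathrm e)^{(1-1/k)m}/\lambda^U\big).\tag{2}$$

**Lemma 2.1.** Under the hypotheses of Theorem 3, $V$ is $K$-tame for some $K=K(k,\gamma)$.

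*Proof.* Let $|S|\le\gamma n$. Among all $y:E(H-S)\to[0,1]$ giving every vertex outside $S$ the same degree $\tau$, choose one with $\tau$ maximal. If $\tau\le\gamma n^{k-1}$, then deleting $S$ and the edges with $y_e=1$ gives a $\gamma$-perturbation. Adding a small multiple of its fractional perfect matching to $y$ would increase $\tau$.

So $\tau>\gamma n^{k-1}$. In particular, every vertex lies in more than $\gamma n^{k-1}$ edges. Moreover, $\chi_{V\setminus S}$ is a combination of edge vectors with coefficients in $[0,\gamma^{-1}n^{1-k}]$.

Every vector in $[1-\gamma/2,1]^V$ is a convex combination of such vectors $\chi_{V\setminus S}$. Thus every vector in $[1-\gamma/4,1+\gamma/4]^V$ is a combination of edge vectors with coefficients in $[0,2\gamma^{-1}n^{1-k}]$. Given $a\in\mathbb R^V$, apply this to $\mathbf 1+\frac\gamma4\operatorname{sign}(a)$ and take the inner product with $a$:
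$$a(V)+\tfrac\gamma4\|a\|_1\le2\gamma^{-1}n^{1-k}\sum_e\max\{a(e),0\}.\tag{3}$$

Consider $f(t)=n^{1-k}\sum_e w_e\mathrm e^{t(e)}-t(V)$. Since $\gamma\mathrm e^z\ge2\gamma^{-1}\max\{z,0\}-O(1)$, inequality (3) gives $f(t)\ge\frac\gamma4\|t\|_1-O(n)$. As $f(0)=O(n)$, the function $f$ has a minimizer $t$ with $\|t\|_1=O(n)$. The gradient vanishes there, so $x_e=n^{1-k}w_e\mathrm e^{t(e)}$ is a fractional perfect matching.

For a suitable $C$, at most $\gamma n/2$ vertices have $|t_u|>C$. Each $v$ therefore lies in at least $\gamma n^{k-1}/2$ edges whose other vertices all have $|t_u|\le C$. Now $\deg_x(v)=1$ gives $t_v\le O(1)$ for every $v$. Given this upper bound, the same equation gives $t_v\ge-O(1)$.

Finally, add (3) for $a$ and $-a$, and use $x_e=\Theta(n^{1-k})$ and Cauchy–Schwarz. This gives
$$\|a\|_1=O\Big(\sum_e x_e|a(e)|\Big)=O\big(\sqrt{n\,a^{\mathsf T}\Sigma a}\big).$$
Let $a$ be a unit eigenvector of $\Sigma$ with eigenvalue $\xi\le1/2$. Then $|a_v|\le2|(A(x)a)_v|=O(\|a\|_1/n)$. Hence $1=O(\|a\|_1^2/n)=O(\xi)$, as required. ∎

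For a matrix $N$, let $\|N\|$ be its largest absolute row sum and $|N|$ its largest absolute entry.

**Lemma 2.2.** For every $D$ there are $\rho,\eta>0$ with the following property. Let $y$ be edge weights on an $m$-set $U$ with
$$0\le y_e\le Dm^{1-k},\qquad I+A(y)\succeq I/D,\qquad\|\deg_y-\mathbf 1\|_\infty<\eta.$$
For $b\in\mathbb R^U$ with $\|b\|_\infty<2$ and $\|b-\mathbf 1\|_1<\eta m$, the equations
$$\Psi_v(b,s):=\sum_{e\ni v}y_e\,b^{e\setminus\{v\}}\mathrm e^{s(e)}=1\qquad(v\in U)$$
have a unique solution $s(b)$ with $\|s\|_\infty\le\rho$. It is smooth in $b$ and satisfies
$$\|s(b)\|_\infty=O\big(\|\deg_y-\mathbf 1\|_\infty+\|b-\mathbf 1\|_1/m\big).\tag{4}$$
At this solution, $J=\partial\Psi/\partial s$ satisfies $\|J^{-1}\|=O(1)$.

*Proof.* Put $J_0=I+A(y)$. The rows of $A(y)$ have Euclidean norm at most $D/\sqrt m$, and $J_0^{-1}=I-A(y)J_0^{-1}$. Hence $\|J_0^{-1}\|\le1+D^2$.

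For $\|s\|_\infty\le\rho\le1$ we have $\|\partial\Psi/\partial s-J_0\|=O(\rho+\eta)$. Also $\|\Psi(b,0)-\mathbf 1\|_\infty$ satisfies the bound in (4). Choose $\rho$ small and then $\eta$ much smaller. The map $s\mapsto s-J_0^{-1}(\Psi(b,s)-\mathbf 1)$ is then a $\frac12$-contraction of the ball $\|s\|_\infty\le\rho$ into its interior. This gives existence, uniqueness, (4) and $\|J^{-1}\|\le2\|J_0^{-1}\|$. Smoothness follows from the implicit function theorem. ∎

**Corollary 2.3.** Let $V$ be $K$-tame and let $\eta$ be small. Delete at most $\eta n$ vertices, and multiply the weights by factors in $[1-\eta,1+\eta]$. The remaining set $U$ is then $2K$-tame, and $x^U_e=(1+O(\eta))x_e$.

*Proof.* Let $w'$ be the new weights, and put $y_e=|U|^{1-k}w'_e\lambda^e$ on $U$. Its degrees are $1+O(\eta)$, and $A(y)$ differs entrywise by $O(\eta/n)$ from a principal submatrix of $A(x)$. Apply Lemma 2.2 with $b=\mathbf 1$. ∎

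## 3. The recursion

For an $m$-set $U$ we have $Z(U)=\frac km\sum_{e\subseteq U}w_eZ(U\setminus e)$. The function $F$ nearly satisfies the same identity.

**Lemma 3.1.** Let $U$ be a $K$-tame $m$-set. For each edge $e\subseteq U$, put
$$r_e=\frac km\cdot\frac{w_eF(U\setminus e)}{F(U)}.$$
Then $r_e=(1+O(1/m))\frac km x^U_e$ and $\sum_e r_e=1+O(m^{-2})$.

*Proof.* The sets $U\setminus e$ are tame by Corollary 2.3. Rescaling does not change $r_e$, so we may take the weights to be $x=x^U$. Let $s=s(b)$ be given by Lemma 2.2 with $y=x$. Then $s(\mathbf 1)=0$.

Put $B=\operatorname{diag}(b)$. Let $A$ now be the matrix, depending on $b$, with zero diagonal and
$$A_{vv'}=\sum_{e\ni v,v'}x_e\,b^{e\setminus\{v,v'\}}\mathrm e^{s(e)}.$$
Then $J=I+AB$ and $\partial\Psi/\partial b=A$. Consequently
$$\partial s/\partial b=-Q,\qquad\text{where }Q=J^{-1}A.$$
Define
$$\psi(b)=\sum_e x_eb^e\mathrm e^{s(e)}-\sum_v b_v(s_v+1),\qquad\zeta(b)=-\tfrac12\log\det J.$$
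The determinant is positive, because it is positive at $\mathbf 1$ and never vanishes on the convex domain of $b$.

Let $b=\chi_W$, where $W=U$ or $W=U\setminus e$. Then $x_f\mathrm e^{s(f)}$ is a fractional perfect matching of $H[W]$, and $\det J=\det\Sigma^W$. By (1),
$$\log F(W)=\psi(\chi_W)+\zeta(\chi_W).$$
The partial derivative of the expression for $\psi$ with respect to $s_v$ is $b_v(\Psi_v-1)=0$. Hence
$$\nabla\psi=-s,\qquad\nabla^2\psi=Q.$$

We next bound the derivatives, writing $\partial_u=\partial/\partial b_u$. We use $|NN'|\le\|N\|\,|N'|$, $\|N\|\le m|N|$ and $|\operatorname{tr}N|\le m|N|$.

First, $|A|,|Q|=O(1/m)$. When $A_{vv'}$ is differentiated, the derivative falls on the monomial or on the exponential. The first case forces $u\in e\setminus\{v,v'\}$, which gains a factor $O(1/m)$ in the bound on the number of terms. The second gives a factor $O(|Q|)$. So $|\partial_uA|=O(m^{-2})$.

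Since $A\,\partial_uB$ has only one nonzero column, $\|\partial_uJ\|=O(1/m)$. Therefore
$$|\partial_uQ|=\big|J^{-1}\big(\partial_uA-(\partial_uJ)Q\big)\big|=O(m^{-2}).$$
Thus the second derivatives of $s$ and the third derivatives of $\psi$ are $O(m^{-2})$. Differentiating $A$ again gives $|\partial_u\partial_vA|=O(m^{-3})$. It follows that
$$-2\partial_u\zeta=\operatorname{tr}\big(J^{-1}(\partial_uA)B\big)+Q_{uu}=O(1/m)$$
and
$$\begin{aligned}-2\partial_v\partial_u\zeta={}&\operatorname{tr}\big(J^{-1}(\partial_v\partial_uA)B\big)+(J^{-1}\partial_uA)_{vv}\\&-\operatorname{tr}\big(J^{-1}(\partial_vJ)J^{-1}(\partial_uA)B\big)+\partial_vQ_{uu}=O(m^{-2}).\end{aligned}$$

Apply Taylor's theorem at $b=\mathbf 1$ and exponentiate:
$$\frac{F(U\setminus e)}{F(U)}=1+\tfrac12\chi_e^{\mathsf T}Q\chi_e-\nabla\zeta\cdot\chi_e+O(m^{-2}).$$
Here $Q=(\Sigma^U)^{-1}A$ and $\nabla\zeta$ are evaluated at $\mathbf 1$. This proves the first assertion.

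For the second, we show that both correction terms average to zero. First,
$$\sum_e x_e\chi_e^{\mathsf T}Q\chi_e=\operatorname{tr}(Q\Sigma^U)=\operatorname{tr}A=0.$$
Second, $\sum_e x_e\nabla\zeta\cdot\chi_e=\nabla\zeta\cdot\mathbf 1$. For $\tau$ near $1$, uniqueness gives $s(\tau\mathbf 1)=-\frac{k-1}k(\log\tau)\mathbf 1$. So $AB$ is constant along this ray, and $\nabla\zeta\cdot\mathbf 1=0$. Since $\sum_e x_e=m/k$, the lemma follows. ∎

## 4. Random deletion

Fix constants $D$ and $q$. Partition $V$ into a set $X$ and *blocks*, where $X$ and every block have size at most $D$. A *fair deletion process* is a random sequence $V=U_0\supset U_1\supset\cdots$, which may stop at any time, with two properties.

- Each step deletes exactly $q$ vertices.
- Given the history, if $Y\subseteq U_i$ meets exactly $\kappa$ blocks, then the next step (if taken) deletes a vertex of $Y$ with probability within $D|Y|^2/|U_i|^2$ of $\kappa q/|U_i|$.

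For example, if all blocks have size $q$ and $|X|=O(1)$, then deleting the blocks in uniformly random order is fair, for a suitable $D$.

**Lemma 4.1.** Fix $a\ge0$, $j\ge1$ and $\eta>0$, and let $f:V^a\times V^j\to[-1,1]$. With probability $1-O(\mathrm e^{-cm})$, every set $U$ of size at least $m$ reached by a fair deletion process satisfies
$$\big|\operatorname{avg}_{U^j}f(\mathbf u,\cdot)-\operatorname{avg}_{V^j}f(\mathbf u,\cdot)\big|\le\eta\qquad\text{for all }\mathbf u\in U^a.$$

*Proof.* It suffices to treat sets of size exactly $m$ and then sum over sizes. Fix $\mathbf u\in V^a$, and suppose its set of entries $Y$ meets $\kappa$ blocks. Put $m_i=|U_i|$, and let $\Delta_i$ be the change in $\operatorname{avg}_{U^j}f(\mathbf u,\cdot)$ from $U_i$ to $U_{i+1}$.

For $v\in U_i$, let $g(v)$ be the sum, over the $j$ coordinates, of the average over $U_i^j$ minus the average with that coordinate fixed to $v$. Then $|g|\le2j$ and $\sum_{v\in U_i}g(v)=0$. Only an $O(m_i^{-2})$ fraction of tuples have two deleted coordinates, so
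$$\Delta_i=\frac1{m_i}\sum_{v\in U_i\setminus U_{i+1}}g(v)+O(m_i^{-2}).$$
Hence $\Delta_i=O(1/m_i)$. Fairness for single vertices gives $\mathbb E\Delta_i=O(m_i^{-2})$, conditionally on the history.

If $Y\subseteq U_i$ and $1\le|\theta|\le m$, it follows that, again conditionally on the history,
$$\mathbb E\big[\mathrm e^{\theta\Delta_i}1_{Y\subseteq U_{i+1}}\big]\le1-\kappa q/m_i+O(\theta^2/m_i^2).$$
Let $\mathcal E$ be the event that the process reaches an $m$-set containing $Y$. Multiplying these bounds gives
$$\mathbb E\big[\mathrm e^{\theta\sum_i\Delta_i}1_{\mathcal E}\big]\le C(m/n)^\kappa\mathrm e^{C\theta^2/m}.$$
Take $\theta=\pm\alpha m$ for a small constant $\alpha$. By Markov's inequality, the probability that $\mathcal E$ holds and $|\sum_i\Delta_i|>\eta$ is $O((m/n)^\kappa\mathrm e^{-cm})$. There are $O(n^\kappa)$ tuples $\mathbf u$ for each $\kappa\le a$, so a union bound finishes the proof. ∎

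**Lemma 4.2.** Let $V$ be $K$-tame. With probability $1-O(\mathrm e^{-cm})$, every set of size at least $m$ reached by a fair deletion process is $2K$-tame.

*Proof.* For $U\subseteq V$, put $y_e=(n/|U|)^{k-1}x_e$ on $H[U]$. Define the bounded function $\xi(v_1,\dots,v_k)=n^{k-1}x_{\{v_1,\dots,v_k\}}$, with value zero on non-edges. Then
$$\deg_y(v)=\frac{\operatorname{avg}_{U^{k-1}}\xi(v,\cdot)}{(k-1)!},\qquad A(y)_{uv}=\frac{\operatorname{avg}_{U^{k-2}}\xi(u,v,\cdot)}{(k-2)!\,|U|}.$$
Thus, for $j\ge2$, the trace of $A(y)^j$ is the average over $U^{j(k-1)}$ of a bounded function that does not depend on $U$.

Choose a constant $C\ge1$ with $|A(y)|\le C/|U|$ for every $U$. All these matrices have spectrum in $[-C,C]$, and $\operatorname{tr}A(x)^2\le C^2$. By Weierstrass's theorem there is a real polynomial $p_0$ with
$$|p_0|\le\tfrac1{2C}\ \text{ on }[-1+\tfrac1K,C],\qquad|zp_0(z)|\ge1\ \text{ on }[-C,-1+\tfrac3{4K}].$$
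Put $p(z)=z^2p_0(z)^2$. Then $\operatorname{tr}p(A(x))\le1/4$.

Let $\eta$ be a small constant. By Lemma 4.1, with the stated probability, all the sets in question satisfy $\|\deg_y-\mathbf 1\|_\infty<\eta$ and $\operatorname{tr}p(A(y))<1$. The latter forces $I+A(y)\succeq\frac3{4K}I$. Now apply Lemma 2.2 with $b=\mathbf 1$. ∎

### Two random paths

Let $V$ be $K$-tame. Let $m\le n$ be at least a large constant, with $m\equiv n\pmod k$. A *path* is a sequence $\pi=(e_1,\dots,e_l)$ of $l=(n-m)/k$ disjoint edges. Put
$$U_i=V\setminus(e_1\cup\dots\cup e_i),\qquad U_\pi=U_l,\qquad\omega(\pi)=\prod_{i=1}^l\frac{k\,w_{e_i}}{|U_{i-1}|}.$$
Call $\pi$ *good* if every $U_i$ is $2K$-tame.

**The true law.** Suppose $Z(V)>0$. Choose a perfect matching $M$ with probability $w(M)/Z(V)$, order its edges uniformly at random, and keep the first $l$. Then
$$\mathbb P(\pi)=\omega(\pi)Z(U_\pi)/Z(V).\tag{5}$$
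Conditionally on any $M$, this is a fair deletion process whose blocks are the edges of $M$. So the path is good with conditional probability $1-O(\mathrm e^{-cm})$.

**The guided law.** From a $2K$-tame set, delete an edge $e$ with probability proportional to $r_e$. Stop on reaching size $m$ or a set that is not $2K$-tame.

The $x^U$-weight of the edges meeting a set $Y$ is $|Y|-O(|Y|^2/|U|)$. By Lemma 3.1, the process is therefore fair, with singleton blocks. It produces a good path with probability $1-O(\mathrm e^{-cm})$. The errors in Lemma 3.1 are summable, so every good path has probability
$$\mathbb P^*(\pi)=(1+O(1/m))\,\omega(\pi)F(U_\pi)/F(V).\tag{6}$$

Combining (5) and (6) gives
$$R(V)=(1+O(1/m))\sum_{\pi\text{ good}}\mathbb P^*(\pi)R(U_\pi).\tag{7}$$
This also holds when $Z(V)=0$, since both sides then vanish.

**Corollary 4.3.** If $V$ is $K$-tame, then $R(V)=O(1)$. Moreover, for some $m=O(1)$, the matchings leaving exactly $m$ vertices uncovered have total weight at least $cF(V)$.

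*Proof.* Take $m$ large but bounded. For good paths, $F(U_\pi)=\Theta(1)$ by (2), and $Z(U_\pi)=O(1)$. The first claim follows from (7). Summing (6) gives $\sum_\pi\omega(\pi)\ge cF(V)$. The $l!$ orderings of a matching $M$ together contribute at most $w(M)$ to this sum. ∎

## 5. The lattice

Consider a partition $V=V_0\cup V_1\cup\dots\cup V_\nu$. The *type* of a set $S\subseteq V\setminus V_0$ is $\mathbf i(S)=(|S\cap V_i|)_{i=1}^\nu$.

Suppose we are given a set $\mathcal I$ of types of $k$-sets that generates a subgroup $\Lambda$ of finite index in $\mathbb Z^\nu$. Suppose also that each $v\in V_0$ is assigned a type $\mathbf j_v$ of $(k-1)$-sets. Put $\Gamma=\mathbb Z^\nu/\Lambda$, and define
$$\phi(v)=\mathbf i(\{v\})+\Lambda\quad(v\notin V_0),\qquad\phi(v)=-\mathbf j_v+\Lambda\quad(v\in V_0).$$
Extend $\phi$ additively to sets and to $\mathbb Z^V$.

These data form a *$\beta$-frame* if $\nu\le1/\beta$ and the following hold.

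- **(F1)** Every type in $\mathcal I$ is the type of at least $\beta n^k$ edges.
- **(F2)** Every $v\in V_0$ forms an edge with at least $\beta n^{k-1}$ sets of type $\mathbf j_v$.
- **(F3)** Any $u,v\in V_i$ with $i\ge1$, possibly equal, have at least $\beta n^{2k-1}$ *connectors*. A connector is a $(2k-1)$-set $Y$ avoiding $u,v$ such that $Y\cup\{u\}$ and $Y\cup\{v\}$ both have perfect matchings and $\phi(Y\cup\{u\})=0$.

The frame is *exact* if $\phi(e)=0$ for every edge $e$. There are finitely many possible pairs $(\nu,\mathcal I)$, so $|\Gamma|$ is bounded in terms of $k$ and $\beta$.

We restrict a frame to $U$ by intersecting its parts with $U$ and keeping $\mathcal I$ and $\phi$. The restriction is a $\beta/2$-frame if $|V\setminus U|/n$ is small enough. By Lemma 4.1 with $a=0,1,2$, it is also a $\beta/2$-frame for all sets of size at least $m$ reached by a fair deletion process, with probability $1-O(\mathrm e^{-cm})$.

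**Lemma 5.1.** Under the hypotheses of Theorem 3, $V$ has a $\beta$-frame for some $\beta=\beta(k,\gamma)>0$. If $H$ is $\gamma$-stable, the frame can be chosen exact.

*Proof.* By Lemma 2.1, $V$ is $K$-tame. Let $N(v)$ be the family of $(k-1)$-sets forming an edge with $v$, so $|N(v)|\ge\gamma\binom n{k-1}$. Call $u,v$ *close* if $|N(u)\cap N(v)|\ge\frac{\gamma^2}{200}\binom n{k-1}$. Choose $\epsilon$ small in terms of $k$ and $\gamma$, then $\mu$ much smaller, and then $\beta$ smaller still.

*The partition.* Given a nonempty $X\subseteq V$, choose a random $(k-1)$-set $T$, and put $Y=\{u\in X:T\in N(u)\}$. Let $b$ count the ordered pairs in $Y$ that are not close. Then $\mathbb E|Y|^2\ge\gamma^2|X|^2$ and $\mathbb Eb\le\gamma^2|X|^2/200$. So some $T$ gives $|Y|^2-100b\ge\gamma^2|X|^2/2$.

Discard the vertices that fail to be close to more than $|Y|/10$ vertices of $Y$. At most $|Y|/10$ are discarded. The remaining set $Y'$ has size at least $\gamma|X|/2$. For any two of its vertices, at least half of $Y'$ is close to both.

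Remove such sets $V_1,V_2,\dots$ from $V$ until the remainder $V_0$ has size at most $\epsilon n$. Each $V_i$ with $i\ge1$ has size at least $\gamma\epsilon n/2$, so $\nu\le2/(\gamma\epsilon)$.

Let $\mathcal I$ consist of the types shared by at least $\mu n^k$ edges. Then (F1) holds. Call an edge of $H-V_0$ *rare* if its type is not in $\mathcal I$. There are at most $\nu^k\mu n^k$ rare edges.

*Finite index.* Suppose a nonzero vector of $\mathbb R^\nu$ is orthogonal to $\mathcal I$. Lift it to $a\in\mathbb R^V$, constant on each $V_i$ and zero on $V_0$. Only rare edges and edges meeting $V_0$ contribute to $a^{\mathsf T}\Sigma a=\sum_e x_ea(e)^2$.

Since $a(e)^2\le k\sum_{v\in e}a_v^2$, the edges meeting $V_0$ contribute $O(\epsilon)\|a\|_2^2$. Rare edges contribute
$$O(\nu^k\mu n\|a\|_\infty^2)=O(\nu^k\mu/\epsilon)\|a\|_2^2.$$
This contradicts $\Sigma\succeq I/K$. So $\Lambda$ has finite index.

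*(F2) and (F3).* For $v\in V_0$, at least half of $N(v)$ avoids $V_0$. Let $\mathbf j_v$ be the most common type among these sets. This gives (F2).

For $u,v\in V_i$, choose $z\in V_i$ close to both. Then choose $T\in N(u)\cap N(z)$ and $T'\in N(v)\cap N(z)$, both avoiding $V_0$. There are at least $c\epsilon n^{2k-1}$ choices. For all but $O(n^{2k-2}+\nu^k\mu n^{2k-1})$ of them, the sets $T,T',\{z\},\{u,v\}$ are disjoint and neither $T\cup\{z\}$ nor $T'\cup\{z\}$ is rare. In that case $T\cup T'\cup\{z\}$ is a connector.

*Exactness.* Suppose $H$ is $\gamma$-stable. Delete $V_0$, then the at most $k\nu^k\mu n/\gamma$ vertices lying in more than $\gamma n^{k-1}$ rare edges, and then all remaining rare edges. This gives a $\gamma$-perturbation $H'$. Its vertex set $V'$ meets each of $V_1,\dots,V_\nu$, and $|V\setminus V'|\le2\epsilon n$.

Every vertex lies in an edge whose other vertices are in $V'$. So the natural map
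$$\mathbb Z^{V'}/L(H')\longrightarrow\mathbb Z^V/L(H)$$
is onto. The target is finite because $\Sigma$ is nonsingular. By stability, the map is an isomorphism.

Since $\phi$ vanishes on $L(H')$, there is a homomorphism $\phi':\mathbb Z^V\to\Gamma$ that vanishes on $L(H)$ and agrees with $\phi$ on $V'$. By (F3), $\phi'$ is constant on each $V_i$ with $i\ge1$, so it equals $\phi$ there. By (F2), it also equals $\phi$ on $V_0$. Thus $\phi=\phi'$ vanishes on every edge. ∎

We will use the following standard fact. Any $|\Gamma|$ elements of $\Gamma$ have a nonempty subsequence with sum zero. Hence any sequence in $\Gamma$ can be made to sum to zero by dropping fewer than $|\Gamma|$ terms.

**Lemma 5.2.** If $V$ is $K$-tame, has a $\beta$-frame with $\phi(V)=0$, and is sufficiently large, then it has a perfect matching.

*Proof.* By Corollary 4.3, there is a constant $m_0$ such that every $2K$-tame set has a matching leaving at most $m_0$ vertices uncovered. Call $S$ a *remainder* if $|S|\le m_0+k|\Gamma|$ and $\phi(S)=0$. An *absorber* for $S$ is a set $T$, disjoint from $S$, such that $\phi(T)=0$ and both $T$ and $S\cup T$ have perfect matchings.

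Let $S$ be a remainder. The vector $\mathbf i(S\setminus V_0)-\sum_{v\in S\cap V_0}\mathbf j_v$ lies in $\Lambda$ and has bounded entries. So it equals $\sum\mathcal I^+-\sum\mathcal I^-$ for some multisets $\mathcal I^\pm$ of bounded size drawn from $\mathcal I$.

Choose matchings $M^\pm$ whose edges have the types in $\mathcal I^\pm$. For each $v\in S\cap V_0$, choose a set $T_v$ as in (F2). Make all these choices disjoint from each other and from $S$. The sets
$$S^-=(S\setminus V_0)\cup V(M^-),\qquad S^+=V(M^+)\cup\bigcup_vT_v$$
have the same type. Pair their vertices as $(u_i^-,u_i^+)$ within parts, and choose disjoint connectors $Y_i$ for these pairs, using new vertices.

Put $T=V(M^-)\cup S^+\cup\bigcup_iY_i$. This set is an absorber for $S$:

- $T$ is matched using $M^-$ and the sets $Y_i\cup\{u_i^+\}$. This also shows that $\phi(T)=0$.
- $S\cup T$ is matched using $M^+$, the edges $T_v\cup\{v\}$, and the sets $Y_i\cup\{u_i^-\}$.

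By adding edges with types in $\mathcal I$, we may make $|T|$ a constant $t$ independent of $S$. By (F1)–(F3), every remainder has at least $cn^t$ absorbers of size $t$.

Now choose disjoint $t$-sets greedily. While only $O(\log n)$ have been chosen, averaging gives a new one that absorbs at least a $c/2$ fraction of the remainders not yet served. There are $n^{O(1)}$ remainders, so $O(\log n)$ choices serve them all. The union $W$ of the chosen sets has $\phi(W)=0$, and $W\cup S$ has a perfect matching for every remainder $S$ disjoint from $W$.

By Corollary 2.3, $V\setminus W$ is $2K$-tame. So it has a matching $M$ leaving at most $m_0$ vertices. Drop fewer than $|\Gamma|$ edges to make $\phi(V(M))=0$. The uncovered part of $V\setminus W$ is then a remainder, and $W$ absorbs it. ∎

**Proposition 5.3.** Let $V$ be $K$-tame with a $\beta$-frame.

(i) If $Z(V)>0$, then $R(V)\ge n^{-C}$.

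(ii) If the frame is exact and $\phi(V)=0$, then $R(V)\ge c$.

*Proof.* For (ii), use (7) with $m$ large but bounded. With probability at least $1/2$, the guided path is good and $U_\pi$ inherits a $\beta/2$-frame. Exactness gives $\phi(U_\pi)=0$, so $U_\pi$ has a perfect matching by Lemma 5.2. Since $m$ is bounded, $R(U_\pi)\ge c$, and (ii) follows.

For (i), a perfect matching contains a submatching $M_0$ with fewer than $|\Gamma|$ edges such that $V'=V\setminus V(M_0)$ has $\phi(V')=0$. The set $V'$ is $2K$-tame and has a $\beta/2$-frame.

Let $M$ be any matching leaving $m=O(1)$ vertices uncovered, as in Corollary 4.3. Discard its edges that meet $V(M_0)$. Arrange all but fewer than $|\Gamma|^2$ of the other edges into groups, each consisting of $|\Gamma|$ edges with the same value of $\phi$. Use the vertex sets of the groups as blocks, and let $X$ be the rest of $V'$. Then $|X|=O(1)$, and $\phi$ vanishes on $X$ and on every block.

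Delete blocks in random order until a large constant number remain. With positive probability, the remaining set is $4K$-tame and has a $\beta/4$-frame. It then has a perfect matching by Lemma 5.2. Adding $M_0$ and the edges of the deleted groups gives a perfect matching of $H$ that differs from $M$ in $O(1)$ edges.

Its weight is $\Theta(w(M))$, and each perfect matching arises in this way from at most $n^{O(1)}$ matchings $M$. Corollary 4.3 now gives (i). ∎

Lemmas 2.1 and 5.1, Corollary 4.3 and Proposition 5.3(i) prove **Theorem 3(a)**.

## 6. The algorithm

We prove **Theorem 3(b)**. Assume $k\mid n$, since otherwise $Z=0$. Let $K$ be an integer given by Lemma 2.1.

Choose a multiple $m$ of $k$ with $m=O(\log(2/\varepsilon))$, large enough that, conditionally on any perfect matching, the true path is good with probability at least $1-\varepsilon/4$. For $|U|\le m$, dynamic programming over subsets computes $Z(U)$ and samples a weighted perfect matching of $U$. Its running time is $2^m$ times a polynomial. This also handles the case $n\le m$.

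**Computing the scaling.** Given a set $U$ of size $j\ge m$, use the ellipsoid method to minimize the convex function
$$f(t)=j^{1-k}\sum_{e\subseteq U}w_e\mathrm e^{t(e)}-t(U)$$
over $\|t\|_\infty\le2K$, to additive accuracy $j^{-3}$. Round $\mathrm e^{t_v}$ to a rational $\lambda_v$ with relative error at most $j^{-2}$, and put $y_e=j^{1-k}w_e\lambda^e$. Say that $U$ *passes* if
$$\|\deg_y-\mathbf 1\|_\infty\le1/j\qquad\text{and}\qquad I+A(y)\succeq I/(4K).$$
This is a deterministic polynomial-time test.

Every $2K$-tame set passes. Indeed, its exact minimizer $t^*$ lies in the cube. With $a=t-t^*$, which is bounded,
$$j^{-3}\ge f(t)-f(t^*)=\sum_e x^U_e\big(\mathrm e^{a(e)}-1-a(e)\big)\ge c\,a^{\mathsf T}\Sigma^Ua.$$
Thus $\|a\|_2=O(j^{-3/2})$ and $y_e=(1+O(j^{-3/2}))x^U_e$.

Conversely, by Lemma 2.2, every set that passes is $K'$-tame for a constant $K'$, and has $x^U_e=(1+O(1/j))y_e$.

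**One trial.** Start from $U=V$ and repeat the following.

1. If $U$ does not pass, output $W=0$ and stop.
2. If $j=|U|>m$, delete an edge $e$ with probability $y_e/\sum_fy_f$. These probabilities may be rounded to dyadic rationals with relative error $O(1/j)$.
3. If instead $|U|=m$, output $W=\omega(\pi)Z(U_\pi)/p(\pi)$ and stop. Here $\pi$ is the path followed and $p(\pi)$ is the product of the probabilities used.

The expectation of $W$ is the sum of $\omega(\pi)Z(U_\pi)$ over the paths whose sets all pass. These include all good paths. So, by (5),
$$(1-\varepsilon/4)Z(V)\le\mathbb EW\le Z(V).$$
By Lemma 3.1, each transition has probability $(1+O(1/j))r_e$. By Corollary 4.3, every completed trial therefore satisfies
$$W\le F(V)\,R(U_\pi)\prod_{j\le n}(1+C/j)\le n^{O(1)}F(V).$$
If $Z(V)=0$, then $W=0$ always. Otherwise Theorem 3(a) gives $0\le W\le n^{O(1)}Z(V)$. By Chebyshev's inequality, the mean of $n^{O(1)}\varepsilon^{-2}$ trials is within a factor $1\pm\varepsilon$ of $Z(V)$ with probability at least $3/4$. Taking medians reduces the failure probability as usual. This is the FPRAS.

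**Sampling.** Use (2) and the computed scaling of $V$ to find a rational $W^*$ such that always $W\le W^*\le n^{O(1)}F(V)$. Accept a trial with probability $W/W^*$. On acceptance, complete $\pi$ by a weighted random perfect matching of $U_\pi$.

A given perfect matching $M$ is output with probability $\rho(M)w(M)/W^*$. Here $\rho(M)\in[1-\varepsilon/4,1]$ is the proportion of its orderings along which every tested set passes. The acceptance probability is at least $n^{-O(1)}$. So $n^{O(1)}\log(2/\varepsilon)$ trials suffice to sample within total variation distance $\varepsilon$. ∎

## 7. The asymptotic formula

Call $V$ *$(K,\beta)$-admissible* if it is $K$-tame and has an exact $\beta$-frame with $\phi(V)=0$. By Corollary 4.3 and Proposition 5.3(ii), admissible sets have $R(V)=\Theta(1)$. Under the hypotheses of Theorem 3(c), $V$ is admissible by Lemmas 2.1 and 5.1.

We show that $R(V)$ is nearly determined by a small sample of edges. We then evaluate it on a large blow-up of $H$, whose small samples have nearly the same law.

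**Lemma 7.1.** Let $V$ be admissible, and let $p_e$ be the probability that a weighted random perfect matching contains $e$. Then $\sum_e|p_e-x_e|=O(\sqrt n)$.

*Proof.* Put $\theta=n^{-1/2}$, $\tau_e=\operatorname{sign}(p_e-x_e)$ and $w'_e=w_e\mathrm e^{\theta\tau_e}$. Primes refer to these new weights. By Corollaries 2.3 and 4.3, $Z'=O(F')$. Also $Z\ge cF$. Jensen's inequality and (2) give
$$\theta\sum_e\tau_ep_e\le\log(Z'/Z)\le h'-h+O(1).$$
By the identity in (1) and the inequality $\log z\le z-1$,
$$h'-h=\sum_e x'_e\log\frac{x_e\mathrm e^{\theta\tau_e}}{x'_e}\le\sum_e x_e(\mathrm e^{\theta\tau_e}-1)=\theta\sum_e\tau_ex_e+O(1).$$
Hence $\theta\sum_e|p_e-x_e|=O(1)$. ∎

Fix $K$ and $\beta$. Choose $C_0$ so that $1/R\le C_0$ on all large $(2K,\beta/2)$-admissible sets. Define
$$g(U)=\min\{1/R(U),C_0\}$$
if $U$ is $2K$-tame, and $g(U)=0$ otherwise. This bounded function depends only on the isomorphism class of the weighted hypergraph $H[U]$.

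For $k\mid m$, choose $m/k$ independent edges with law $kx_e/n$. Let $\bar g_m(H)$ be the expected value of $g$ on their union, counting zero when they are not disjoint.

**Lemma 7.2.** If $V$ is $(K,\beta)$-admissible and $m\le\sqrt n$ is a large multiple of $k$, then
$$1/R(V)=\bar g_m(H)+O(1/m+m/\sqrt n).$$

*Proof.* Consider the good paths for which $U_\pi$ inherits a $\beta/2$-frame. They have probability $1-O(\mathrm e^{-cm})$ under both $\mathbb P$ and $\mathbb P^*$. For such a path, $U_\pi$ is $(2K,\beta/2)$-admissible, so $g(U_\pi)=1/R(U_\pi)$. By (5) and (6),
$$\mathbb P^*(\pi)=(1+O(1/m))\,R(V)\,\mathbb P(\pi)\,g(U_\pi).$$
Summing gives $1/R(V)=\mathbb Eg(U_\pi)+O(1/m)$, where the expectation is under the true law.

The set $U_\pi$ is the union of the last $m/k$ edges of a randomly ordered random perfect matching. It has the same law as the union of the first $m/k$ edges. Reveal these first edges one at a time.

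At each stage the uncovered set $U$ is $(2K,\beta/2)$-admissible. By Lemma 7.1, the law of the next edge is within $O(n^{-1/2})$ of $kx^U/|U|$ in total variation. By Corollary 2.3, the latter is within $O(m/n)$ of $kx/n$. So the revealed edges can be coupled with independent edges, with failure probability $O(m/\sqrt n)$. ∎

*Proof of Theorem 3(c).* Let $H_N$ be the $N$-fold blow-up of $H$. Its vertex set is $V\times[N]$. Its edges are the $k$-sets that project bijectively onto edges of $H$, with the same weights.

The same scaling factors $\lambda_v$ give the fractional perfect matching $N^{1-k}x_e$ of $H_N$. Its matrix $A$ is the tensor product of $A(x)$ with the $N\times N$ matrix whose entries are all $1/N$. So $H_N$ is $K$-tame and has the same value of $\det\Sigma$. The frame also lifts to $H_N$; here we use that (F3) allows $u=v$. Hence $H_N$ is $(K,\beta)$-admissible.

Independent edges sampled from $H_N$ project to independent edges sampled from $H$. Their projections are disjoint with probability $1-O(m^2/n)$. In that case the two induced weighted hypergraphs are isomorphic. Thus $\bar g_m(H_N)=\bar g_m(H)+O(m^2/n)$. Lemma 7.2 with $m=k\lceil n^{1/4}\rceil$ now gives
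$$1/R(H)=1/R(H_N)+O(n^{-1/4}),\qquad\text{uniformly in }N.\tag{8}$$

Fix $H$ and let $N\to\infty$. Rescale the weights of $H_N$ to $N^{1-k}x_e$, which does not change $R(H_N)$. Then
$$F(H_N)=\mathrm e^{-(1-1/k)nN}(\det\Sigma)^{-1/2}.$$
If nonnegative integers $a_e$ satisfy $\sum_ea_e\chi_e=N\mathbf 1$, then exactly $N!^n/\prod_ea_e!$ perfect matchings have $a_e$ edges above each $e$. Hence
$$Z(H_N)=\Big(\frac{N!}{N^N}\Big)^n\mathrm e^{nN/k}\,\Pr\Big(\sum_eY_e\chi_e=N\mathbf 1\Big),$$
where the $Y_e$ are independent Poisson variables with means $Nx_e$.

The random vector here is a sum of $N$ independent, identically distributed vectors with mean $\mathbf 1$ and nonsingular covariance $\Sigma$. Their support contains $0$ and generates $L(H)$, a lattice of covolume $\operatorname{ind}(H)$. Also $N\mathbf 1\in L(H)$. The classical lattice local limit theorem [BR, §22], in the fixed dimension $n$, gives
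$$\Pr\Big(\sum_eY_e\chi_e=N\mathbf 1\Big)\sim\frac{\operatorname{ind}(H)}{(2\pi N)^{n/2}\sqrt{\det\Sigma}}.$$
By Stirling's formula, $R(H_N)\to\operatorname{ind}(H)$. In particular, $\operatorname{ind}(H)=O(1)$ by Corollary 4.3. Letting $N\to\infty$ in (8) completes the proof. ∎

## 8. Minimum degree conditions

We use the following theorem of Daykin and Häggkvist [DH]. If $q\mid N$, then every $q$-graph on $N$ vertices with minimum vertex degree at least $(1-1/q)\binom{N-1}{q-1}$ has a perfect matching.

*Proof of Corollary 4.* Put $H=H_P(G)$ and $\eta=\delta-\delta_0$. Choose a large multiple $q$ of $k$, and then choose $\gamma$ sufficiently small. The weights of $H$ lie in $[1,k!]$. Bounded values of $n$ are handled by brute force.

Let $H'$ be a $\gamma$-perturbation of $H$, with vertex set $V'$. Call a $q$-set $S\subseteq V'$ *fine* if it contains no deleted edge and
$$\delta_d(G[S])\ge(\delta_0+\eta/2)\binom{q-d}{r-d}.$$

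Let $V''\subseteq V'$ omit fewer than $q$ vertices of $V'$, and let $v\in V''$. A random $q$-subset of $V''$ containing $v$ contains a deleted edge with probability $O(q^k\gamma)$. It fails the degree condition with probability at most $q^d\mathrm e^{-c\eta^2q}$. For the latter bound, condition on $d$ of its vertices and apply the bounded differences inequality to the others. So the set is fine with probability greater than $1-1/(2q)$.

Suppose $\delta_0$ is fractionally sufficient. Then every fine set has a fractional perfect matching in $H'$. By the Daykin–Häggkvist theorem, every $V''\subseteq V'$ of size $q\lfloor|V'|/q\rfloor$ can be partitioned into fine sets. So each such $H'[V'']$ has a fractional perfect matching. Averaging over $V''$ and multiplying by a constant gives one for $H'$. Thus $H$ is $\gamma$-robust, and Theorem 3(b) applies.

Suppose now that $\delta_0$ is sufficient. For distinct $u,v\in V'$, choose a random $(q-1)$-set $S\subseteq V'\setminus\{u,v\}$. With positive probability, both $S\cup\{u\}$ and $S\cup\{v\}$ are fine, and so both have perfect matchings in $H'$. Hence $\chi_{\{u\}}-\chi_{\{v\}}\in L(H')$.

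It follows that $L(H')$ consists of all integer vectors whose coordinate sum is divisible by $k$. So $\operatorname{ind}(H')=k$ for every $\gamma$-perturbation, including $H$ itself. Thus $H$ is $\gamma$-stable and $\mathbf 1\in L(H)$, and Theorem 3(c) applies. ∎

Taking $P$ to be a single edge proves Theorems 1 and 2.

## References

[A+] N. Alon, P. Frankl, H. Huang, V. Rödl, A. Ruciński, B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erdős and Samuels, *J. Combin. Theory Ser. A* 119 (2012).

[B] A. Barvinok, Approximating permanents and hafnians, *Discrete Analysis* (2017).

[BH] A. Barvinok, J. A. Hartigan, Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes, *Adv. Appl. Math.* 45 (2010).

[BR] R. N. Bhattacharya, R. Ranga Rao, *Normal Approximation and Asymptotic Expansions*, Wiley, 1976.

[BS] A. Barvinok, A. Samorodnitsky, Computing the partition function for perfect matchings in a hypergraph, *Combin. Probab. Comput.* 20 (2011).

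[CK] B. Cuckler, J. Kahn, Hamiltonian cycles in Dirac graphs; Entropy bounds for perfect matchings and Hamiltonian cycles, both in *Combinatorica* 29 (2009).

[DH] D. E. Daykin, R. Häggkvist, Degrees giving independent edges in a hypergraph, *Bull. Austral. Math. Soc.* 23 (1981).

[FK] A. Ferber, M. Kwan, Dirac-type theorems in random hypergraphs, *J. Combin. Theory Ser. B* 155 (2022).

[FS] J. Fox, B. Sudakov, Dependent random choice, *Random Structures Algorithms* 38 (2011).

[GH] L. Gan, J. Han, On the Keevash–Knox–Mycroft conjecture, arXiv preprint (2022).

[H] J. Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, arXiv:1409.5931.

[JS] M. Jerrum, A. Sinclair, Approximating the permanent, *SIAM J. Comput.* 18 (1989).

[JSV] M. Jerrum, A. Sinclair, E. Vigoda, A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries, *J. ACM* 51 (2004).

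[KKM] P. Keevash, F. Knox, R. Mycroft, Polynomial-time perfect matchings in dense hypergraphs, arXiv:1307.2608.

[KM] P. Keevash, R. Mycroft, A geometric theory for hypergraph matching, *Mem. Amer. Math. Soc.* 233 (2015); arXiv:1108.1757.

[KRS] M. Karpiński, A. Ruciński, E. Szymańska, Approximate counting of matchings in sparse uniform hypergraphs, ANALCO 2013; arXiv:1204.5335.

[KSW] M. Kwan, R. Safavi, Y. Wang, Counting perfect matchings in Dirac hypergraphs, arXiv:2408.09589.

[L] R. Lang, Tiling dense hypergraphs, arXiv preprint (2023).

[LM] A. Lo, K. Markström, $F$-factors in hypergraphs via absorption, *Graphs Combin.* 31 (2015).

[M] P. McCullagh, An asymptotic approximation for the permanent of a doubly stochastic matrix, *J. Stat. Comput. Simul.* 84 (2014).

[MS] A. Milojević, B. Sudakov, Perfect matchings in hypergraphs and Feige's inequality, arXiv:2610.10380.

[O] OpenAI, A fully polynomial randomized approximation scheme for perfect matchings in general graphs, preprint (2026). See also C. Liu, B. Meng, arXiv:2610.26803.

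[RRS] V. Rödl, A. Ruciński, E. Szemerédi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, *J. Combin. Theory Ser. A* 116 (2009).

[S] E. Szymańska, The complexity of almost perfect matchings and other packing problems in uniform hypergraphs with high codegree, *European J. Combin.* 34 (2013).

[Y] Z. Yi, Diffuse Gaussian truncation for deterministic approximate counting, arXiv:2609.04079.
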